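\documentclass[a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sthom}{\underline{Hom}}
\DeclareMathOperator{\stmod}{\underline{mod}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\newcommand{\Db}{\mathcal{D}^{\mathrm b}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Cluster tilting for representation-finite symmetric algebras]
{A short proof of the classification of $d$-representation-finite
symmetric algebras of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

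\begin{document}

\begin{abstract}
Darp\"o and Kringeland determined which symmetric Nakayama algebras, and which
trivial extensions of path algebras, have a $d$-cluster-tilting module. They
deduced the answer for all representation-finite symmetric algebras over an
algebraically closed field. We give a short proof of all three results that
uses no earlier classification of cluster-tilting objects.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ and an integer $d\ge2$. A module $M$ over a finite-dimensional
$k$-algebra $A$ is \emph{$d$-cluster-tilting} if
\[
\add M=\{X\mid \Ext^t_A(X,M)=0\text{ for }0<t<d\}
      =\{X\mid \Ext^t_A(M,X)=0\text{ for }0<t<d\},
\]
and $A$ is \emph{$d$-representation-finite} when such a module exists. These
modules are the setting of Iyama's higher Auslander--Reiten theory \cite{iyama}.
The purpose of this note is to simplify the proofs of the following results of
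Darp\"o and Kringeland \cite{dk}. Here $T(C)=C\oplus DC$ is the trivial
extension of an algebra $C$, and $D=\Hom_k(-,k)$.

\begin{thm}\label{nakayama}
A ring-indecomposable symmetric Nakayama algebra with $n$ simple modules and
Loewy length $an+1$, $a\ge1$, is $d$-representation-finite precisely when
\[
a=1\text{ and }d=2n-1,\qquad\text{or}\qquad
d=2\text{ and }(a,n)\in\{(1,3),(1,6),(2,3)\}.
\]
\end{thm}

\begin{thm}\label{ade}
For a finite connected acyclic quiver $Q$ with underlying graph $\Delta$, the
algebra $T(kQ)$ is $d$-representation-finite precisely when $(\Delta,d)$ is one
of $(A_n,2n-1)$, $(A_3,2)$, $(A_6,2)$ and $(D_4,4)$.
\end{thm}

\begin{cor}\label{rfsymm}
Suppose that $k$ is algebraically closed and that $A$ is symmetric,
representation-finite, ring-indecomposable and not simple. Then $A$ is
$d$-representation-finite precisely when
\begin{enumerate}
\item $A$ is stably equivalent to one of the Nakayama algebras that
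Theorem~\ref{nakayama} lists for this $d$; or
\item $d=4$ and $A\simeq T(C)$ with $C$ tilted of type $D_4$.
\end{enumerate}
\end{cor}

\begin{rmk}
Simple algebras are $d$-representation-finite for every $d$, and are tacitly
excluded in \cite{dk}.
\end{rmk}

The proof in \cite{dk} rests on three earlier theorems about cluster tilting:
the criterion of Darp\"o and Iyama for self-injective Nakayama algebras
\cite[Theorem~5.1]{di}, Grimeland's result on periods of $2$-cluster-tilting
subcategories in type $D$ \cite{grimeland}, and the link with the twisted
fractional Calabi--Yau property \cite[Theorem~1.3]{cdim}. The corollary also
needs a comparison of syzygies over socle equivalent algebras. More recently,
Bin, Han and Hu \cite{bhh} found an existence criterion for all triangulated
categories with finitely many indecomposables over an algebraically closed
field. Their more general theorem gives a second route to
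Corollary~\ref{rfsymm}, through higher cluster categories and their geometric
models. For an application of the corollary to blocks of finite groups, see
\cite{kringeland}.

None of these results is used below. For Nakayama algebras, the relevant
extensions of a module are read off from its top and socle, and two test
modules exclude all the unwanted parameters. In types $D$ and $E$, every
self-extension we need comes from Serre duality on a subdiagram of type $D$,
and maximality enters through a parity count. This one argument covers all
$d\ge2$, and applies equally to trivial extensions and to non-standard
algebras. Apart from Iyama's resolution \eqref{resolution}, we quote only
classical representation theory. As in \cite{dk}, the structure theory of
representation-finite symmetric algebras is needed for the corollary alone.

Several ideas are kept from \cite{dk}: that $d+1$ divides the period of the
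syzygy functor, that maps $X\to\tau^{-j}X$ are obstructions, that $h-1$ is
prime for the Coxeter numbers $h$ of type $E$, and that in type $D$ one should
look for a summand at the fork. Other sources are named where they are used.

\section{Preliminaries}

Modules are finite-dimensional right modules, and functors are $k$-linear. Let
$A$ be a symmetric algebra that is not semisimple, and $\cI$ the set of
isomorphism classes of its indecomposable non-projective modules. We write
$X[t]=\Omega^{-t}X$, so that $\Ext^t_A(X,Y)=\sthom(X,Y[t])$ for $t>0$. Since
$A$ is symmetric, we have \cite[Chapter~IV]{ars}
\begin{equation}\label{serre}
\tau X\simeq X[-2]\qquad\text{and}\qquad
\sthom(-,X[-1])\simeq D\sthom(X,-).
\end{equation}
By the second formula, a stable equivalence between symmetric algebras commutes
with $\Omega$ on objects, and so preserves $d$-representation-finiteness.

For $X,Y\in\cI$, put
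\[
N(X,Y)=\{t\in\Z\mid\sthom(X,Y[t])\ne0\};
\]
similar sets are used in \cite{hy}. The definition and \eqref{serre} give
\begin{equation}\label{rules}
N(X[p],Y[q])=N(X,Y)+p-q,\qquad N(Y,X)=-1-N(X,Y).
\end{equation}
Set $e=d+1\ge3$. Call an integer \emph{admissible} if it is congruent to $0$ or
$-1$ modulo $e$, and call $X$ and $Y$ \emph{compatible} if all elements of
$N(X,Y)$ are admissible. By \eqref{rules}, this relation is symmetric, and is
unchanged when $[e]$ is applied to one module, or $[1]$ to both. A finite set
$\cS\subset\cI$ is a \emph{cluster-tilting set} if
\[
\cS=\{X\in\cI\mid X\text{ is compatible with every member of }\cS\}.
\]
Such a set is non-empty, satisfies $\cS[e]=\cS$, and remains a cluster-tilting
set after any shift. Part (a) of the next lemma is essentially
\cite[Proposition~3.4]{iy}.

\begin{lma}\label{basic}
\textup{(a)} For a finite set $\cS\subset\cI$, the module
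$M=A\oplus\bigoplus_{X\in\cS}X$ is $d$-cluster-tilting if and only if $\cS$ is
a cluster-tilting set.

\textup{(b)} If $X\in\cI$ is compatible with $X[p]$, then $e\mid p$.
\end{lma}

\begin{proof}
(a) If $M$ is $d$-cluster-tilting and $X\in\cS$, then
$\Ext^t_A(M,X[-e])\simeq D\Ext^{d-t}_A(X,M)=0$ for $0<t<d$, so $X[-e]\in\cS$.
We may therefore assume $\cS[e]=\cS$ in both directions. The non-admissible
residues modulo $e$ are $1,\dots,d-1$. Hence each of the two vanishing
conditions in the definition of a $d$-cluster-tilting module says, for
$X\in\cI$, that $X$ is compatible with every member of $\cS$.

(b) Since $0\in N(X,X)$, \eqref{rules} gives $p,p-1\in N(X[p],X)$. As $e\ge3$,
both are admissible only if $e\mid p$.
\end{proof}

Thus $A$ is $d$-representation-finite if and only if it has a cluster-tilting
set. If $M$ is $d$-cluster-tilting, then by \cite[Theorem~2.2.3]{iyama} every
module $X$ has an exact sequence
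\begin{equation}\label{resolution}
0\to M_{d-1}\to\dots\to M_0\to X\to0,\qquad M_i\in\add M.
\end{equation}

Let $Q$ be a Dynkin quiver with underlying graph $\Delta$. Its Coxeter number
$h$ is $2n-2$ for $D_n$, and $12,18,30$ for $E_6,E_7,E_8$. The \emph{fork} of
$D_m$ consists of the ends of its two short arms. For $D_4$ any two leaves may
be chosen, and we allow $D_3=A_3$, whose fork consists of its two ends. We use
the following standard facts.
\begin{enumerate}
\item[(F1)] The indecomposable objects of $\Db(kQ)$ form the mesh category
$k(\Z\Delta)$ \cite[I.5]{happel}. For $\Delta=D_m$, $m\ge3$, the Serre functor
acts on objects as $\tau^{2-m}\sigma^m$, where $\sigma$ exchanges the two fork
vertices \cite[6.5]{gabriel}.
\item[(F2)] There is a triangle equivalence
$\stmod T(kQ)\simeq\Db(kQ)/(\tau\circ[2])$, and $\tau\circ[2]$ acts on objects
of $\Db(kQ)$ as $\tau^{1-h}$. The stable Auslander--Reiten quiver of $T(kQ)$ is
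$\Z\Delta/\langle\tau^{h-1}\rangle$ \cite{happel,tachikawa}.
\item[(F3)] Derived equivalent algebras have stably equivalent trivial
extensions \cite{rickard}. This applies to $kQ$ and any tilted algebra of type
$\Delta$, and to any two orientations of $\Delta$.
\item[(F4)] Over a representation-finite algebra, a function from isomorphism
classes of modules to an abelian group that is additive on direct sums and on
almost split sequences is additive on all short exact sequences
\cite{butler}, \cite[VI.4]{ars}.
\end{enumerate}

\section{Proof of Theorem~\ref{nakayama}}

Let $B$ be a Nakayama algebra as in the theorem, and put $r=an$. Its
indecomposable modules are uniserial and determined by top and length, and the
projective ones have length $r+1$ \cite[IV.2]{ars}. Index the simple modules
$S_i$ by $\Z/n\Z$ so that the elements of $\cI$ are the modules $U(i,j)$,
$0\le j-i<r$, with composition factors $S_i,S_{i+1},\dots,S_j$ from socle to
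top. Thus $U(i+n,j+n)=U(i,j)$. Taking projective covers, we find
\begin{equation}\label{omega}
U(i,j)[-1]=U(j-r,i-1),\qquad\text{whence}\qquad U(i,j)[2]=U(i+1,j+1).
\end{equation}
If $X\in\cI$ has length $\ell$, call $\min(\ell,r+1-\ell)$ its \emph{width}. By
\eqref{omega}, every module of width $w$ is a shift of $Y_w=U(0,w-1)$.

\begin{lma}\label{topsocle}
If $X=U(i,j)$ has width at least $w$, then
\[
N(X,Y_w)=\{\,2j-2c,\ 2i-1-2c\mid 0\le c<w\,\}+2n\Z .
\]
\end{lma}

\begin{proof}
The length $\ell$ of $X$ satisfies $w\le\ell\le r+1-w$. Let
$Y=Y_w[2s]=U(s,s+w-1)$, with projective cover $P\to Y$. The kernel of this
cover has length $r+1-w\ge\ell$ and $P$ is uniserial, so the kernel contains
the image of every map $X\to P$. Hence $\sthom(X,Y)=\Hom(X,Y)$. As $w\le\ell$,
any submodule of $Y$ with top $S_j$ is a quotient of $X$. So
$\sthom(X,Y)\ne0$ if and only if $S_j$ is a composition factor of $Y$, that is,
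$s\equiv j-c\pmod n$ with $0\le c<w$. This gives the even elements $2s$ of
$N(X,Y_w)$. Dually, $\sthom(Y,X)\ne0$ if and only if $S_i$ is a composition
factor of $Y$. By \eqref{serre}, this gives the odd elements $2s-1$.
\end{proof}

Suppose that $\cS$ is a cluster-tilting set. Since $[2n]$ fixes every element
of $\cI$, Lemma~\ref{basic}(b) gives $e\mid2n$. Let $w$ be the largest width of
a member of $\cS$. After a shift, $Y_w\in\cS$, so $0,2,\dots,2w-2$ are
admissible by Lemma~\ref{topsocle}. Now $2$ is admissible only for $e=3$, and
then $4$ is not. This leaves two cases.

\smallskip\noindent
\emph{Case $w=1$.} By Lemma~\ref{basic}(b), $\cS$ is the $[e]$-orbit of $Y_1$.
Hence $U(i,j)\in\cS$ if and only if $2j$ and $2i-1$ are admissible. If
$r\ge e$, then $U(0,\lfloor e/2\rfloor)$ passes this test. But its length lies
between $2$ and $r-1$, so its width exceeds $w$. Therefore $an=r<e$, and
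together with $e\mid2n$ this forces $e=2n$ and $a=1$.

\smallskip\noindent
\emph{Case $w=2$, $e=3$.} Here $3\mid n$. By Lemma~\ref{topsocle} and
\eqref{rules}, whether a module $U(i,j)$ of width at least $2$ is compatible
with a given member of $\cS$ depends only on $i$ and $j$ modulo $3$. If
$r\ge7$, then $U(0,4)$ has width at least $3$, and yet belongs to $\cS$ because
$U(0,1)$ does. Therefore $r\le6$, and $(a,n)$ is $(1,3)$, $(1,6)$ or $(2,3)$.

\smallskip
Conversely, let $a=1$ and $e=2n$. By Lemma~\ref{topsocle}, $U(i,j)$ is
compatible with $Y_1$ if and only if $n$ divides $i$ and $j$. As $0\le j-i<n$,
this means $U(i,j)=Y_1$. So $\{Y_1\}$ is a cluster-tilting set.

Finally, let $e=3$, $3\mid n$ and $r\in\{3,6\}$, and let $\cS$ be the union of
the $[3]$-orbits of $Y_1$ and $Y_2$. Its members are mutually compatible, since
modulo $2n$ we have
\[
N(Y_1,Y_1)=\{0,-1\},\qquad N(Y_2,Y_1)=\{2,-1\},\qquad
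N(Y_2,Y_2)=\{2,0,-1,-3\}.
\]
Let $X=U(i,j)$ be compatible with $Y_1$ and $Y_2$. If $X$ has width $1$, then
$X\in\cS$ by Lemma~\ref{basic}(b). Otherwise $2j$, $2j-2$, $2i-1$ and $2i-3$
are admissible, so $(i,j)\equiv(0,1)\pmod3$. As $r\in\{3,6\}$, the length of
$X$ is then $2$ or $r-1$. Writing $j=3s+1$, we get $X=Y_2[6s]$ or
$X=Y_2[6s+3]$ from \eqref{omega}. So $\cS$ is a cluster-tilting set, and
Theorem~\ref{nakayama} is proved.

\section{Proof of Theorem~\ref{ade}}

For the linear orientation of $A_n$, the algebra $T(kQ)$ is a symmetric
Nakayama algebra with $n$ simple modules and $a=1$. So (F3) and
Theorem~\ref{nakayama} settle type $A$. Non-Dynkin quivers are excluded by the
complexity argument of Erdmann and Holm \cite{eh}, which forms the first half
of the next proof.

\begin{prop}
If $T(kQ)$ is $d$-representation-finite, then $Q$ is Dynkin.
\end{prop}

\begin{proof}
Put $H=kQ$ and $A=T(H)$, and let $M$ be $d$-cluster-tilting. Since $\Omega^e$
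permutes the non-projective indecomposable summands of $M$, the sequence
$\dim\Ext^t_A(X,A/\rad A)$, $t\ge1$, is bounded for $X\in\add M$. By
\eqref{resolution} and the long exact sequences, it is bounded for every $X$.
Its terms are the dimensions of the tops of the modules $\Omega^tX$, so
$\dim\Omega^tX$ is bounded too.

Let $X$ be an indecomposable non-projective $H$-module, with minimal projective
resolution $0\to P_1\to P_0\to X\to0$. The map
$P_1\otimes_HDH\to P_0\otimes_HDH$ has kernel $\tau_HX$ and cokernel
$D\Hom_H(X,H)=0$. Viewing $H$-modules as $A$-modules through $A\to H$, we
obtain an exact sequence
\[
0\to\tau_HX\to P_1\otimes_HA\to P_0\otimes_HA\to X\to0,
\]
so $\Omega_A^2X\simeq\tau_HX$. If $Q$ is not Dynkin and $I$ is an
indecomposable injective $H$-module, then the modules $\tau_H^jI$, $j\ge0$, are
non-zero and have distinct dimension vectors \cite[VIII.1--2]{ars}. Then
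$\dim\Omega_A^{2j}I$ is unbounded, a contradiction.
\end{proof}

We treat types $D$ and $E$ in a form that also serves for
Corollary~\ref{rfsymm}. Say that a symmetric algebra $A$ has \emph{mesh type}
$\Delta$ if
\begin{itemize}
\item its stable Auslander--Reiten quiver is $\Z\Delta/\langle\tau^q\rangle$,
with trivial valuation, for some $q\mid h-1$; and
\item the projection from $\Z\Delta$ is the object map of a faithful functor
$k(\Z\Delta)\to\stmod A$.
\end{itemize}
By (F1) and (F2), $T(kQ)$ has mesh type $\Delta$. For an algebra of mesh type
$\Delta$, the $\tau$-orbits in $\cI$ correspond to the vertices of $\Delta$,
and we say that $X\in\cI$ \emph{lies over} the vertex given by its orbit.

\begin{lma}\label{subdiagram}
Let $A$ have mesh type $\Delta$, and let $X\in\cI$ lie over a vertex $v$ of a
subdiagram $\Delta'\subset\Delta$ of type $D_m$, $m\ge3$. If $m$ is even, or if
$v$ is outside the fork of $\Delta'$, then $2m-4\in N(X,X)$.
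\end{lma}

\begin{proof}
Lift $X$ to a vertex $x$ of $\Z\Delta'\subset\Z\Delta$. By (F1), the space of
morphisms $x\to\tau^{2-m}x$ in $k(\Z\Delta')$ is dual to $\End(x)$, hence
non-zero. Killing the vertices outside $\Z\Delta'$ turns the mesh relations of
$\Z\Delta$ into those of $\Z\Delta'$, so $k(\Z\Delta')$ is a quotient of
$k(\Z\Delta)$; compare \cite{jorgensen}. Thus there is a non-zero morphism
$x\to\tau^{2-m}x$ in $k(\Z\Delta)$. Its image in $\stmod A$ is a non-zero
morphism $X\to\tau^{2-m}X=X[2m-4]$.
\end{proof}

\begin{prop}\label{de}
If a $d$-representation-finite symmetric algebra has mesh type $\Delta=D_n$,
$n\ge4$, or $\Delta=E_n$, then $\Delta=D_4$ and $d=4$.
\end{prop}

\begin{proof}
Let $\cS$ be a cluster-tilting set. As $[2h-2]=\tau^{1-h}$ fixes every element
of $\cI$, Lemma~\ref{basic}(b) gives $e\mid2(h-1)$.

Let $\Delta=E_n$. Then $h-1$ is prime, so $e\ge h-1$. Take $X\in\cS$, lying
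over $v$. Some subdiagram $D_m$ contains $v$ outside its fork: if $v$ is not a
leaf, take $v$ and two of its neighbours; otherwise take the path from $v$ to
the branch vertex, together with the two remaining neighbours of the branch
vertex. By Lemma~\ref{subdiagram}, $2m-4$ is admissible. This is impossible, as
\[
0<2m-4\le2n-4<h-2\le e-1.
\]

Let $\Delta=D_n$. For a module $X$, let $\chi(X)\in\Z/2\Z$ count, with
multiplicity, its indecomposable non-projective summands that lie over the
fork. The end terms of an almost split sequence lie over the same vertex $v$.
The middle term has two summands over the fork if $v$ is the branch vertex, and
none otherwise. So $\chi$ is additive on almost split sequences, and by (F4) on
all short exact sequences. Since $\chi\ne0$, \eqref{resolution} shows that some
$X\in\cS$ lies over the fork.

Applied to $X$ and the subdiagram $D_4$, Lemma~\ref{subdiagram} shows that $4$
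is admissible, so $e$ is $4$ or $5$. Since $e\mid2(2n-3)$, we get $e=5$ and
$n\equiv4\pmod5$. If $n\ge6$, the subdiagram $D_6$ shows that $8$ is
admissible, which is false for $e=5$. Hence $n=4$ and $d=4$.
\end{proof}

It remains to find a cluster-tilting set for $T(kQ)$ when $\Delta=D_4$ and
$e=5$. By (F1) and (F2), the Serre functor $[-1]$ acts on $\cI$ as
$\tau^{-2}=[4]$, so $[5]$ acts trivially. Choose $Z$ over the branch vertex,
and let $X_1,X_2,X_3$ be its immediate predecessors in the stable
Auslander--Reiten quiver. The twenty elements of $\cI$ are the $X_v[t]$ and
$Z[t]$ with $t\in\Z/5\Z$. Knitting in $\Z D_4$ from a leaf gives the successive
dimensions
\[
(1,0,0),\quad 1,\quad(0,1,1),\quad 1,\quad(1,0,0),\quad 0,
\]
alternately on the leaves and on the branch vertex. As $\tau^{-1}=[2]$, it
follows from (F2) that, modulo $5$,
\[
N(X_v,X_v)=\{0,4\},\qquad N(X_v,X_u)=\{2\}\ \ (u\ne v),\qquad
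N(X_v,Z)=\{0,2\}.
\]
Now $Y[t]$ is compatible with $X_v$ if and only if $N(X_v,Y)\subset\{t,t-1\}$
modulo $5$. So the modules compatible with $X_1$, and those compatible with
$X_2[2]$, form the sets
\[
\{X_1,\,X_2[2],\,X_2[3],\,X_3[2],\,X_3[3]\}\qquad\text{and}\qquad
\{X_2[2],\,X_1[4],\,X_1,\,X_3[4],\,X_3\}.
\]
Their intersection is $\{X_1,X_2[2]\}$, which is therefore a cluster-tilting
set. Theorem~\ref{ade} follows.

\section{Proof of Corollary~\ref{rfsymm}}

The algebras listed are $d$-representation-finite by Theorems~\ref{nakayama}
and~\ref{ade}, (F3), and invariance under stable equivalence.

For the converse we may take $A$ basic. Indeed, an algebra Morita equivalent to
$T(C)$ is isomorphic to $T(\End_C(P))$ for a progenerator $P$, and $\End_C(P)$
is tilted of the same type as $C$. The structure theory of
representation-finite symmetric algebras (see \cite{asashiba,gr} and
\cite[Section~3]{skowronski}) leaves three possibilities:
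\begin{enumerate}
\item[(a)] $A$ is stably equivalent to a ring-indecomposable symmetric Nakayama
algebra, with $n$ simple modules and Loewy length $an+1$ for some $a,n\ge1$;
\item[(b)] $A\simeq T(C)$ with $C$ tilted of type $\Delta=D_n$ ($n\ge4$) or
$E_n$, and the stable Auslander--Reiten quiver of $A$ is
$\Z\Delta/\langle\tau^{h-1}\rangle$;
\item[(c)] the stable Auslander--Reiten quiver of $A$ is
$\Z\Delta/\langle\tau^{(h-1)/3}\rangle$, where $\Delta=D_{3m}$ and $m\ge2$.
\end{enumerate}
Theorem~\ref{nakayama} deals with (a). In (b) and (c), whether or not $A$ is
standard, the projection from $\Z\Delta$ is induced by a covering functor from
$k(\Z\Delta)$ to the category of indecomposables in $\stmod A$
(\cite[Section~2]{riedtmann}; see also \cite{amiot}). Covering functors are
faithful, so $A$ has mesh type $\Delta$. If $A$ is $d$-representation-finite,
Proposition~\ref{de} gives $\Delta=D_4$ and $d=4$. We are then in case (b), and
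the corollary is proved.

\section{Examples of $d$-cluster-tilting modules}

The proofs have produced a $d$-cluster-tilting module for each entry in
Theorem~\ref{nakayama}, and one in type $D_4$. In the notation of Sections~3
and~4, they are as follows.
\begin{enumerate}
\item For $a=1$ and $d=2n-1$, take $B\oplus S_0$.
\item For $d=2$, $3\mid n$ and $r=an\in\{3,6\}$, take the direct sum of $B$ and
the modules
\[
U(s,s),\quad U(s,s+1),\quad U(s,s+r-2),\quad U(s-1,s+r-2)
\qquad(0\le s<n,\ 3\mid s).
\]
For $r=3$ the middle two coincide. The case $(a,n)=(2,3)$ already appears in
work of Chen and Koenig \cite[Section~5]{ck}.
\item For $Q$ of type $D_4$ and $d=4$, take
$T(kQ)\oplus X_1\oplus\tau^{-1}X_2$.
\end{enumerate}
Examples of the same shapes over trivial extensions are given in
\cite[Section~6]{dk}.

\begin{thebibliography}{99}

\bibitem{amiot} C.~Amiot, \emph{On the structure of triangulated categories
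with finitely many indecomposables}, Bull. Soc. Math. France \textbf{135}
(2007), 435--474.

\bibitem{asashiba} H.~Asashiba, \emph{The derived equivalence classification of
representation-finite selfinjective algebras}, J. Algebra \textbf{214} (1999),
182--221.

\bibitem{ars} M.~Auslander, I.~Reiten and S.~O.~Smal\o, \emph{Representation
theory of Artin algebras}, Cambridge University Press, 1995.

\bibitem{bhh} Q.~Bin, Y.~Han and W.~Hu, \emph{Higher cluster tilting objects in
locally finite triangulated categories}, arXiv:2607.19916.

\bibitem{butler} M.~C.~R.~Butler, \emph{Grothendieck groups and almost split
sequences}, Lecture Notes in Math. 882, Springer, 1981, 357--368.

\bibitem{cdim} A.~Chan, E.~Darp\"o, O.~Iyama and R.~Marczinzik, \emph{Periodic
trivial extension algebras and fractionally Calabi--Yau algebras}, Ann. Sci.
\'Ec. Norm. Sup\'er. (2025).

\bibitem{ck} H.~Chen and S.~Koenig, \emph{Ortho-symmetric modules, Gorenstein
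algebras and derived equivalences}, arXiv:1506.03337.

\bibitem{di} E.~Darp\"o and O.~Iyama, \emph{$d$-Representation-finite
self-injective algebras}, Adv. Math. \textbf{362} (2020), 106932.

\bibitem{dk} E.~Darp\"o and T.~Kringeland, \emph{Classification of the
$d$-representation-finite symmetric $k$-algebras of finite representation
type}, arXiv:2103.15380.

\bibitem{eh} K.~Erdmann and T.~Holm, \emph{Maximal $n$-orthogonal modules for
selfinjective algebras}, Proc. Amer. Math. Soc. \textbf{136} (2008),
3069--3078.

\bibitem{gabriel} P.~Gabriel, \emph{Auslander--Reiten sequences and
representation-finite algebras}, Lecture Notes in Math. 831, Springer, 1980,
1--71.

\bibitem{gr} P.~Gabriel and C.~Riedtmann, \emph{Group representations without
groups}, Comment. Math. Helv. \textbf{54} (1979), 240--287.

\bibitem{grimeland} B.~Grimeland, \emph{Periodicity of cluster tilting
objects}, preprint, 2016.

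\bibitem{happel} D.~Happel, \emph{Triangulated categories in the representation
theory of finite-dimensional algebras}, Cambridge University Press, 1988.

\bibitem{hy} W.~Hu and X.~Yin, \emph{Rigidity dimensions of self-injective
Nakayama algebras}, arXiv:2311.12697.

\bibitem{iyama} O.~Iyama, \emph{Higher-dimensional Auslander--Reiten theory on
maximal orthogonal subcategories}, Adv. Math. \textbf{210} (2007), 22--50.

\bibitem{iy} O.~Iyama and Y.~Yoshino, \emph{Mutation in triangulated categories
and rigid Cohen--Macaulay modules}, Invent. Math. \textbf{172} (2008),
117--168.

\bibitem{jorgensen} P.~J\o rgensen, \emph{Quotients of cluster categories},
arXiv:0705.1117.

\bibitem{kringeland} T.~Kringeland, \emph{Higher cluster-tilting modules for
blocks of finite groups}, arXiv:2611.26445.

\bibitem{rickard} J.~Rickard, \emph{Derived categories and stable equivalence},
J. Pure Appl. Algebra \textbf{61} (1989), 303--317.

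\bibitem{riedtmann} C.~Riedtmann, \emph{Algebren, Darstellungsk\"ocher,
\"Uberlagerungen und zur\"uck}, Comment. Math. Helv. \textbf{55} (1980),
199--224.

\bibitem{skowronski} A.~Skowro\'nski, \emph{Selfinjective algebras: finite and
tame type}, Contemp. Math. 406, Amer. Math. Soc., 2006, 169--238.

\bibitem{tachikawa} H.~Tachikawa, \emph{Representations of trivial extensions
of hereditary algebras}, Lecture Notes in Math. 832, Springer, 1980, 579--599.

\end{thebibliography}

\end{document}
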